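# Optimal state transfer in long intrinsic decoherence spin channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for large length $N$, the best end-to-end fidelity of an XX chain with bounded couplings and arbitrary local fields under Milburn's intrinsic decoherence of rate $\gamma$. For couplings at most 1 and transfer time $t\simeq\tau N/2$ with $\tau>1$, the least infidelity is asymptotic to $\pi^2V(\tau)\gamma/t$. Here $V$ is the value of an extremal problem for distributions on the integers, and $V(r/(r-2))=(r^2-1)/4$ for all integers $r\ge3$. The optimal error therefore falls as $1/N$ at every fixed speed below the maximal group velocity. It is reached by nearly uniform chains with two weak bonds at each end. For slower transfer, $V$ is replaced by $3/4$ when $N\ll t\ll N^2$ and by $1/2$ for subexponential $t\gg N^2$. Finally, we obtain the optimal average fidelity, distributed entanglement and sensitivity to timing errors.

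## 1 Introduction

A quantum processor needs channels that carry a qubit between registers with little error and little control. Bose [1] proposed spin chains with static couplings for this task, and Christandl et al. [2] found modulated XX couplings that give perfect transfer at any length $N$. With the largest coupling set to 1, their chain takes a time close to $\pi N/4$, which Yung [3] proved optimal for perfect transfer. Other designs accept a small error. Wójcik et al. [4] weakened the end bonds of a uniform chain, and Apollaro et al. [5] reported 99% average fidelity in ballistic transfer by tuning two bonds at each end. Later, Vinet and Zhedanov [6] removed the nonlinear part of the uniform spectrum, and Lippner and Shi [7] proved that two local fields give error $\epsilon$ in time $O(N/\epsilon)$.

These works assume unitary dynamics. Hu and Lian [9] studied transfer in Milburn's model [8], where coherence between energy levels decays. They found that the modulated chain deteriorates as $\gamma$ and $N$ grow. They then proposed two chains with vanishing end couplings, whose fidelity approaches unity at the price of a diverging transfer time. Sufiani and Pedram [10] found a similar loss with distance on distance-regular networks. Both studies evaluate particular Hamiltonians and leave open how well the best chain can do in a given time.

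Milburn's equation is equivalent to reading out at a random time, so the closest optimality result is that of Kay, Kim and Tamon [11]. They measured timing sensitivity by the first coupling $J_1$. For field-free chains with $N\ge4$ and perfect transfer at time $t$, they proved $J_1t\ge\pi\sqrt3/2$ for even $N$ and $J_1t\ge\pi$ for odd $N$. Their "T-Rex" chains approach these values as the transfer becomes arbitrarily slow. They left open the optimal performance at shorter times and the case of high-fidelity but imperfect transfer.

In this paper we find the optimum for long high-fidelity chains at every fixed speed below the maximal one. The bounds cover all couplings and fields, with no assumption of mirror symmetry or perfect transfer. The matching chains use two known ideas: displacing eigenvalues of a uniform chain [12], and placing a few extra levels near the band centre [11,13]. The new ingredients are the extremal problem that selects the levels and a proof that the resulting couplings are $1+o(1)$ away from the ends.

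## 2 General formalism

Let $\mathcal H_N$ be the class of Hamiltonians

$$
H=\sum_{n=1}^{N-1}\frac{J_n}{2}(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1})+\sum_{n=1}^NB_n\sigma_n^+\sigma_n^-,\qquad |J_n|\le1,\quad B_n\in\mathbb R. \tag{1}
$$

On the single-excitation states $|n\rangle$, $H$ is tridiagonal with entries $J_n$ and $B_n$. As in Ref. [9], the dynamics is

$$
\dot\rho=-i[H,\rho]-\frac\gamma2[H,[H,\rho]]. \tag{2}
$$

In the energy basis, one sees that the solution is the unitary evolution for time $t+\xi$, averaged over a centred Gaussian $\xi$ of variance $\gamma t$. Take real eigenvectors $|\psi_k\rangle$ with energies $E_k$, and put $c_k=\langle N|\psi_k\rangle\langle\psi_k|1\rangle$. The transfer amplitude is $f(s)=\sum_kc_ke^{-iE_ks}$, and the fidelity of excitation transfer is

$$
F=\mathbb E|f(t+\xi)|^2=\sum_{k,l}c_kc_l\cos[t(E_k-E_l)]\,e^{-\gamma t(E_k-E_l)^2/2}. \tag{3}
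$$

We write $F^*$ for its supremum over $\mathcal H_N$. Throughout, $\gamma>0$ is fixed, $t$ depends on $N$, and $N\to\infty$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

Two standard tools are needed. The first is a light cone, obtained by exponential conjugation [14]. With $\hat n=\sum_n n|n\rangle\langle n|$ and $\beta>0$, the anti-Hermitian part of $e^{\beta\hat n}He^{-\beta\hat n}$ has norm at most $2\sinh\beta$. Hence

$$
|f(s)|\le\exp[2|s|\sinh\beta-\beta(N-1)]. \tag{4}
$$

For any fixed $u<1$, a small $\beta$ makes $f$ exponentially small on $|s|\le uN/2$. By Eq. (3) and Chebyshev's inequality for $\xi$, it follows that $F^*\to0$ if $\limsup 2t/N<1$.

The second tool is the inverse spectral theorem [15,16]. Any $N$ distinct reals form the spectrum of a unique mirror-symmetric tridiagonal matrix with positive couplings. Let $\chi$ be its characteristic polynomial, $\Omega_k=1/|\chi'(E_k)|$ and $\Pi=J_1\cdots J_{N-1}$. Then

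$$
c_k=\Pi/\chi'(E_k),\qquad w_k:=\langle\psi_k|1\rangle^2=|c_k|=\Pi\,\Omega_k. \tag{5}
$$

In particular, the signs of $c_k$ alternate. The energy distribution $w$ has variance $J_1^2$, so Eq. (3) and $1-e^{-x}\le x$ give

$$
F\ge|f(t)|^2-\gamma tJ_1^2. \tag{6}
$$

Let $h_n$ be the minimum of $\sum_k\Omega_kR(E_k)^2$ over monic polynomials $R$ of degree $n$. The three-term recurrence gives $h_n=\Pi^{-1}J_1^2\cdots J_n^2$. With mirror symmetry, this yields

$$
J_n^2=h_n/h_{n-1},\qquad h_nh_{N-1-n}=1. \tag{7}
$$

We can now state the result. For $\tau>1$, call an integer-valued random variable $X$ *$\tau$-admissible* if

$$
\mathbb E\big[(-1)^Xe^{i\theta X}\big]=0\qquad\text{for }|\theta|\le\pi/\tau. \tag{8}
$$

Let $V(\tau)$ be the infimum of $\operatorname{Var}X$ over such $X$. We shall prove that

$$
1-F^*=[\pi^2\Lambda+o(1)]\frac\gamma t,\qquad
\Lambda=\begin{cases}
V(\tau)&\text{if }2t/N\to\tau\in(1,\infty),\\
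3/4&\text{if }t/N\to\infty,\ t/N^2\to0,\\
1/2&\text{if }t/N^2\to\infty,\ \ln t=o(N),
\end{cases} \tag{9}
$$

and that

$$
V\Big(\frac r{r-2}\Big)=\frac{r^2-1}4\quad(r=3,4,\dots),\qquad \lim_{\tau\to\infty}V(\tau)=\frac34. \tag{10}
$$

Since $V$ is nonincreasing, Eq. (10) brackets it for every $\tau$ and gives $V(\tau)\sim(\tau-1)^{-2}$ as $\tau\to1$.

For example, the least infidelity at $t\simeq N$ is asymptotic to $15\pi^2\gamma/(4N)$. For comparison, take the modulated couplings $J_n=2\sqrt{n(N-n)}/N$, for which $|f(s)|=|\sin(2s/N)|^{N-1}$. At $t=\pi N/4$, Eq. (3) gives $F\to(1+2\pi\gamma)^{-1/2}$. At the same time $t$, Eqs. (9) and (10) with $r=6$ give $1-F^*\le[35\pi+o(1)]\gamma/N$.

## 3 Limits on state transfer in decoherence spin channels

We first show that no chain does better than Eq. (9). Put $\varepsilon=\gamma/t$, which tends to zero. Given any sequence of chains, pass to a subsequence on which $D=(1-F)/(\pi^2\varepsilon)$ tends to its lower limit $D_\infty$. We may assume that $D_\infty$ is finite.

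Let $p=\sum_k|c_k|\le1$. Let the random pair $(Z,\zeta)$ equal $(E_kt/\pi,\operatorname{sgn}c_k)$ with probability $|c_k|/p$, and let a prime denote an independent copy. Then

$$
F=p^2\,\mathbb E\big[\zeta\zeta'\cos\pi(Z-Z')\,e^{-\pi^2\varepsilon(Z-Z')^2/2}\big],\qquad
f(ut)=p\,\mathbb E\big[\zeta e^{-i\pi uZ}\big]. \tag{11}
$$

Thus $F\le p^2$, so $p\to1$, and $F$ is also at most the first expectation. For $|x|\le1$ and $0\le y\le1$ we have $1-xy\ge\max\{1-y,(1-x)/2\}$. Therefore

$$
\tfrac12\mathbb E\,g(Z-Z')\le D,\qquad 1-\big|\mathbb E\,\zeta e^{i\pi Z}\big|^2\le2(1-F), \tag{12}
$$

where

$$
g(z)=\frac{2}{\pi^2\varepsilon}\big(1-e^{-\pi^2\varepsilon z^2/2}\big)\asymp\min(z^2,1/\varepsilon).
$$

The function $g$ is increasing and concave in $z^2$, and it tends to $z^2$ locally uniformly.

A uniform field changes neither $F$ nor $|f|$, so we may take zero to be a median of $Z$. Then $\Pr(|Z|>R)\le2\Pr(|Z-Z'|>R)$, which gives $\mathbb E\,g(Z)\le4D$. Hence $Z$ is tight, and $(Z,\zeta)$ converges in law to some $(X,\zeta_\infty)$ on a further subsequence. By Eq. (12), $\zeta_\infty e^{i\pi X}$ is almost surely constant. After a fixed shift of $Z$, which keeps $\mathbb E\,g(Z)$ bounded, $X$ is an integer and $\zeta_\infty=(-1)^X$.

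Weight that escapes to high energies also costs fidelity. With $R$ running over positive half-integers, define

$$
\Theta=\lim_{R\to\infty}\liminf_{N\to\infty}\mathbb E[g(Z);|Z|>R].
$$

In the first inequality of Eq. (12), keep two kinds of pairs. Those with $|Z|,|Z'|\le R$ contribute $\operatorname{Var}X$ as $N\to\infty$ and then $R\to\infty$. For those with $|Z|>R$ and $|Z'|\le\sqrt R$, concavity gives $g(Z-Z')\ge(1-R^{-1/2})^2g(Z)$. Together with their transposes they contribute at least $\Theta$. Thus

$$
D_\infty\ge\operatorname{Var}X+\Theta. \tag{13}
$$

Suppose now that $2t/N\to\tau\in(1,\infty)$. By Eq. (4), $f(ut)\to0$ for $|u|<1/\tau$. Equation (11) and continuity then show that $X$ is $\tau$-admissible. Hence $D_\infty\ge V(\tau)$.

Next let $t/N\to\infty$ with $\ln t=o(N)$, and put $\eta=\pi N/(8t)\to0$. Expand the sine in exponentials and apply Eq. (4) at the times $0,\pm N/8,\pm N/4$. This gives

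$$
\mathbb E\big[\zeta\,(\eta^{-1}\sin\eta Z)^d\big]\to0,\qquad d=0,1,2, \tag{14}
$$

because the coefficients are $O(t^2)$ and the amplitudes are exponentially small in $N$.

For $|z|>R$ we have

$$
|\eta^{-1}\sin\eta z|\le\min(|z|,1/\eta)=O(R^{-1}+\varepsilon/\eta)\,g(z),
$$

and $\varepsilon/\eta=O(1/N)$. We can therefore pass to the limit in Eq. (14) for $d=0,1$. So $X$ is even or odd with probability $1/2$ each, and both conditional distributions have the same mean $m$.

Let $v_e$ and $v_o$ be the conditional variances, and let $x\in[0,1]$ be the distance from $m$ to the nearest even integer. An odd integer differs from an even one by at least 1, so

$$
v_o\ge1-x^2,\qquad v_e\ge1-(1-x)^2. \tag{15}
$$

It follows that $D_\infty\ge\operatorname{Var}X=(v_e+v_o)/2\ge1/2$.

If in addition $t/N^2\to0$, then $\varepsilon/\eta^2\to0$. In that case $\min(z^2,\eta^{-2})\le[1+o(1)]g(z)$ uniformly in $z$. Equation (14) with $d=2$ now gives

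$$
\Theta\ge|\mathbb E(-1)^XX^2|=|v_e-v_o|/2.
$$

Equations (13) and (15) yield $D_\infty\ge\max(v_e,v_o)\ge3/4$. This proves all three lower bounds on the infidelity in Eq. (9).

## 4 Optimal energy distributions

By Eq. (5), the energy distribution of a mirror-symmetric chain is fixed by its spectrum. We must therefore show that distributions of this special form suffice in the definition of $V$.

Call $S=S_0\cup A\subset\mathbb Z$ *regular* if the following conditions hold:

- $S_0$ is nonempty and has some period $q$;
- $A$ consists of four integers outside $S_0$;
- consecutive elements of $S$ differ by odd numbers.

Let $\kappa>1$ be the mean spacing of $S_0$, and define

$$
P(z)=\prod_{a\in A}(z-a)\prod_{s\in S_0\cap[0,q)}\sin\frac{\pi(z-s)}q,\qquad \mu_S(s)\propto\frac1{|P'(s)|}\quad(s\in S). \tag{16}
$$

The probability distribution $\mu_S$ decays as $s^{-4}$, so its variance $v(S)$ is finite.

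On large circles of half-integer radius, $|P(z)|$ is at least a constant times $|z|^4e^{\pi|\operatorname{Im}z|/\kappa}$. The residue theorem gives $\sum_se^{i\theta s}/P'(s)=0$ for $|\theta|\le\pi/\kappa$. Since the gaps are odd, the sign of $P'(s)$ is $(-1)^s$ up to an overall sign. Hence $\mu_S$ is $\kappa$-admissible.

We now prove Eq. (10). Averaging over residue classes is the device that Stechkin [17] used for Turán's problem. If $X$ is $r/(r-2)$-admissible with finite variance, its characteristic function is $C^2$ and vanishes on $[2\pi/r,2\pi-2\pi/r]$. Its first two derivatives vanish there too. By finite Fourier inversion, every residue class modulo $r$ has probability $1/r$, and has the same mean $m$ and the same variance as $X$.

Choose an integer $j$ with $|m-j-r/2|\le1/2$. On the class of $j$ we have $(X-j)(X-j-r)\ge0$. Therefore

$$
\operatorname{Var}X\ge(m-j)(j+r-m)\ge(r^2-1)/4. \tag{17}
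$$

Equality holds for the regular set

$$
S_0=\{k:k\not\equiv0,1\ (\mathrm{mod}\ r)\},\qquad A=\{0,1,r,r+1\}, \tag{18}
$$

which has $\kappa=r/(r-2)$. Indeed, $m=(r+1)/2$ by symmetry, and the class of zero contains only the points $0$ and $r$. For comparison, Bohman [18] showed that a real random variable with characteristic function supported in $[-2\pi/r,2\pi/r]$ has least variance $r^2/4$.

Applied at the single frequency $\pi$, the argument for Eq. (17) gives $V(\tau)\ge3/4$ for all $\tau$. Conversely, take the T-Rex spectrum of Ref. [11],

$$
S_0=\tfrac12+\kappa(\mathbb Z+\tfrac12),\qquad A=\{-1,0,1,2\},\qquad \kappa=5,9,13,\dots \tag{19}
$$

As $\kappa\to\infty$, the weights on $A$ tend to $(1,3,3,1)/8$. The point $\frac12+\kappa(j+\frac12)$ has weight $O(\kappa^{-3}|j+\frac12|^{-4})$. Hence $v(S)\to3/4$, which completes Eq. (10).

For general $\tau$ we need the following statement.

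*For every $\tau>1$ and $\delta>0$, there is a regular set with $\kappa<\tau$ and $v(S)\le V(\tau)+2\delta$.*

To prove it, take a $\tau$-admissible $X$ with mean $m$ and variance at most $V(\tau)+\delta$. Let $q$ be large and even, and put $L=\lfloor q/2\tau\rfloor+2$. Consider the polytope of probability vectors $\nu$ on $\mathbb Z_q$ satisfying

$$
\hat\nu_l:=\sum_{k\bmod q}(-1)^k\nu(k)e^{2\pi ilk/q}=0\qquad(|l|\le L). \tag{20}
$$

Assign to $\nu$ the cost $\sum_k\nu(k)G(k)$, where

$$
G(k)=(q/\pi)^2\sin^2[\pi(k-m)/q]\le(k-m)^2.
$$

The law of $X\bmod q$ satisfies Eq. (20) for $|l|\le L-2$. Its other four coefficients are $o(q^{-2})$, because the $C^2$ function in Eq. (8) vanishes to second order at $\pm\pi/\tau$. Add to this law the nonnegative function

$$
q^{-1}\sum_{|l|\le L}\big[|\hat\nu_l|-(-1)^k\hat\nu_le^{-2\pi ilk/q}\big]
$$

and normalize. The result lies in the polytope. Since $G=O(q^2)$, its cost is at most $V(\tau)+\delta+o(1)$. Some vertex $\nu_q$ obeys the same bound.

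There are $2L+2$ linear constraints, so a vertex has at most $2L+2$ support points. Trigonometric polynomials of degree $L$ interpolate arbitrary data at $2L+1$ points. Hence the support has exactly $2L+2$ points, and Eq. (20) determines the weights on it up to a factor.

Let $T(z)$ be the product of $\sin[\pi(z-s)/q]$ over these points. The residue theorem on a strip of width $q$ shows that $\sum_se^{2\pi ils/q}/T'(s)=0$ for $|l|\le L$. So $(-1)^s\nu_q(s)\propto1/T'(s)$. The signs of $T'$ alternate, and thus the periodic extension $S_q$ of the support has odd gaps.

For $|k-m|\le q/2$ we have $G(k)\ge4(k-m)^2/\pi^2$. With these representatives the $\nu_q$ are tight, and a subsequence converges to a distribution satisfying Eq. (8). That distribution has infinite support, since a nonzero trigonometric polynomial cannot vanish on an interval. Along this subsequence, $S_q$ therefore contains a set $A$ of four consecutive points at bounded distance from $m$.

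Put $S_0=S_q\setminus(A+q\mathbb Z)$ and $S=S_0\cup A$. Deleting four consecutive points merges five odd gaps into an odd gap, so $S$ is regular. Its mean spacing is $\kappa=q/(2L-2)<\tau$. With $\operatorname{sinc}x=(\sin x)/x$ and $\nu_q$ extended periodically, $\mu_S$ is proportional to

$$
W(k)=\nu_q(k)\prod_{a\in A}\Big|\operatorname{sinc}\frac{\pi(k-a)}q\Big|.
$$

Fix a large $R$ and consider a representative with $R<|k-m|\le q/2$. In $W(k+jq)$, replacing each $a$ by $m$ causes a relative error $O(1/R)$, uniformly in $j$. The identity $\sum_j(x+j\pi)^{-2}=\sin^{-2}x$ then gives

$$
\sum_jW(k+jq)(k+jq-m)^2=[1+O(1/R)]\,\nu_q(k)G(k).
$$

For $|k-m|\le R$, the same sum is $\nu_q(k)G(k)+o(1)$ as $q\to\infty$, since the terms $j\ne0$ total $O(q^{-2})$. Also $\sum_kW(k)\ge1-O(R^{-2})-o(1)$. Taking first $R$ and then $q$ large gives $v(S)\le V(\tau)+2\delta$, as claimed.

## 5 Modified spin chains for optimal state transfer

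We now turn a regular set $S$ into a chain. All constants may depend on $S$. We show that, for large $N$ and $t_0=\kappa(N-3)/2$, there is a mirror-symmetric chain with

$$
\begin{gathered}
|f(t_0)|=1-O(N^{-3/2}),\qquad J_1^2=[v(S)+o(1)](\pi/t_0)^2,\\
J_2\asymp N^{-1/2},\qquad J_n=1+O(N^{-1/2})\quad(3\le n\le N-3).
\end{gathered} \tag{21}
$$

Start from the uniform chain of $M=N-4$ sites. Let $u_n(E)=U_n(E/2)$ be the monic Chebyshev polynomials of the second kind. The characteristic polynomial is $u_M$, and the energies and weights are

$$
e_y=2\sin\frac{\pi y}{M+1},\qquad \omega_y=\frac1{|u_M'(e_y)|}=\frac2{M+1}\cos^2\frac{\pi y}{M+1},
$$

where $y=-(M-1)/2,\dots,(M-1)/2$. The polynomials $u_0,\dots,u_{M-1}$ are orthonormal for these weights. With $\Delta=\pi/t_0$, we have $e_y=\Delta[\kappa y+O(|y|^3/N^2)]$.

For each parity of $M$, fix an increasing enumeration $s_y$ of $S_0$ by $y\in\mathbb Z+(M+1)/2$. Write $s_y=\bar s+\kappa y+d_y$, where $d_y$ is periodic with mean zero. Choose a window $I=[y_-,y_+]$ with $y_\pm=\pm\sqrt N+O(1)$ and $d_{y_+}\le0\le d_{y_-}$. The new spectrum consists of the four levels $\Delta(a-\bar s)$, $a\in A$, together with

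$$
\lambda_y=\begin{cases}\Delta(s_y-\bar s)&y\in I,\\ e_y&y\notin I.\end{cases} \tag{22}
$$

We take the mirror-symmetric chain with this spectrum. By the choice of $y_\pm$, the $\lambda_y$ increase with $y$, and the gaps within and adjacent to the window are at least $\Delta/2$.

Write $\lambda_y=e_y+\Delta\delta_y$. Then $\delta_y=d_y+O(N^{-1/2})$ on $I$, and $\delta_y=0$ elsewhere. Both $\delta_y$ and its partial sums are bounded. We claim that

$$
\Gamma_y:=\prod_{x\ne y}\frac{\lambda_y-\lambda_x}{e_y-e_x}\asymp1\ \text{ for all }y,\qquad
\Gamma_y=1+O(N^{-1/2})\ \text{ for }|y|\ge2\sqrt N. \tag{23}
$$

A factor differs from 1 only if $x$ or $y$ lies in $I$, and then $|e_y-e_x|\asymp\Delta|x-y|$. The factors with $|x-y|$ below a large constant are bounded above and below, and they all equal 1 when $|y|\ge2\sqrt N$. Every other nontrivial factor has logarithm

$$
\frac{\Delta\delta_y}{e_y-e_x}-\frac{\Delta\delta_x}{e_y-e_x}+O(|x-y|^{-2}).
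$$

Put $j=1+\operatorname{dist}(y,I)$. The last terms sum to $O(1/j)$. So do the middle terms, by summation by parts, since $1/(e_y-e_x)$ is monotone on each side of $y$. The first terms occur only for $y\in I$. Their sum is $O(1)$, because Chebyshev's differential equation gives

$$
\sum_{x\ne y}\frac1{e_y-e_x}=\frac{u_M''(e_y)}{2u_M'(e_y)}=\frac{3e_y}{2(4-e_y^2)}.
$$

This proves Eq. (23).

Let $Q(E)=\prod_{a\in A}[E-\Delta(a-\bar s)]$. We have $|Q(\lambda_y)|\asymp\Delta^4(1+|y|)^4$ and $\lambda_y=O(\Delta(1+|y|))$. Thus

$$
\Omega(\lambda_y)=\frac{\omega_y}{\Gamma_y|Q(\lambda_y)|}=O\Big(\frac{N^3}{(1+|y|)^4}\Big), \tag{24}
$$

and $\Omega(\lambda_y)\asymp N^3$ for bounded $y$.

Up to normalization, $\chi(\Delta(z-\bar s))$ converges locally uniformly to $P(z)$. Indeed, the factors from $I$ converge to the sines in Eq. (16) by Euler's product formula. The factors from outside $I$ tend to 1, because the sums of $\Delta/e_y$ and of $(\Delta/e_y)^2$ over $y\notin I$ are both $O(N^{-1/2})$.

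Consequently, the ratios of the weights at fixed points of $S$ converge to those of $\mu_S$. The four added levels therefore have $\Omega\asymp N^3$, and $h_0\asymp N^3$. Dominated convergence with Eq. (24) gives $J_1^2=\Delta^2[v(S)+o(1)]$.

The levels in the window, including the four added ones, have gaps that are odd multiples of $\pi/t_0$. By Eq. (5), they contribute to $f(t_0)$ with a common phase. The remaining levels have total weight $O(N^{-3/2})$ by Eq. (24). This proves the first line of Eq. (21).

To control the other couplings, use $E^2u_n(E)$ as a trial polynomial for $h_{n+2}$, where $0\le n\le M-1$. For $|y|\ge2\sqrt N$, Eqs. (23) and (24) give

$$
\Omega(\lambda_y)\lambda_y^4=\omega_y[1+O(N^{-1/2})].
$$

By orthonormality, these levels contribute at most $1+O(N^{-1/2})$. Each of the other $O(\sqrt N)$ levels contributes $O(1/N)$, since $|u_n(E)|\le2$ for $|E|\le1$. Hence

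$$
h_n\le1+O(N^{-1/2})\qquad(2\le n\le N-3). \tag{25}
$$

This range is invariant under $n\mapsto N-1-n$. The identity $h_nh_{N-1-n}=1$ therefore turns Eq. (25) into a two-sided estimate. Equation (7) gives $J_n=1+O(N^{-1/2})$ for $3\le n\le N-3$, and $J_2^2=h_2/(h_0J_1^2)\asymp1/N$. This completes Eq. (21).

Now suppose $2t/N\to\tau$. Take the set $S$ from Section 4 with $\kappa<\tau$, and multiply the Hamiltonian by $t_0/t$. Its couplings are at most $\kappa/\tau+o(1)<1$, so it belongs to $\mathcal H_N$. Equation (6) gives

$$
1-F\le O(N^{-3/2})+\pi^2[V(\tau)+2\delta+o(1)]\,\gamma/t.
$$

Since $\delta$ is arbitrary, the first case of Eq. (9) follows.

For $\tau=r/(r-2)$ the optimal spectrum is explicit. Use the set (18) in Eq. (22) and divide by the largest coupling, which changes the time by a factor $1+O(N^{-1/2})$. If $N\equiv r\pmod2$, the enumeration and window can be chosen symmetrically, so that the spectrum is symmetric about zero. Uniqueness in the inverse problem then forces $B_n=0$.

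For $t/N\to\infty$ we use the chains of Ref. [11]. Take the levels $\pi s/t$, where $s$ runs over $A$ and the $N-4$ most central points of $S_0$ in Eq. (19). The gaps are odd multiples of $\pi/t$, so $|f(t)|=1$. Also $\|H\|=O(N/t)\to0$, so the chain lies in $\mathcal H_N$.

For equally spaced levels, the weights (5) are proportional to binomial coefficients and are largest at the centre. After the four extra factors are included, the normalized weights are therefore $O((1+|s|)^{-4})$. They converge to $\mu_S$ by Euler's product formula, and so $J_1^2t^2\to\pi^2v(S)$. Applying Eq. (6) and then letting $\kappa\to\infty$ proves the second case of Eq. (9).

For $t/N^2\to\infty$ we use the three-level mechanism of the weakly coupled odd chains [4,9]. Take the levels $\pm\pi/t$ together with $j/N$, where $j$ runs over $N-2$ consecutive integers placed as symmetrically as possible about zero. Then $\|H\|\le1$. Equation (5) and the same binomial bound give

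$$
\frac{w(\pm\pi/t)}{w(0)}\to\frac12,\qquad \frac{w(j/N)}{w(0)}=O\Big(\frac{N^2}{j^2t^2}\Big)\quad(j\ne0).
$$

The three central levels arrive in phase, with weights tending to $(1,2,1)/4$. Their variance is $[1/2+o(1)](\pi/t)^2$. By Eq. (3),

$$
1-F\le O(N^2/t^2)+[\pi^2/2+o(1)]\,\gamma/t.
$$

The first term is $o(\gamma/t)$, which completes the proof of Eq. (9).

The three-level formula of Ref. [9], its Eq. (37), gives the same leading error $\pi^2\gamma/(2t)$ at its transfer time. Equation (9) shows that this value is optimal for subexponential $t\gg N^2$, and that no chain can reach it for $N\ll t\ll N^2$.

## 6 Entanglement distribution and timing sensitivity

Let $b=\mathbb Ef(t+\xi)$. After the receiver corrects the known phase, the fidelity averaged over all input qubit states is $\bar F=1/2+|b|/3+F/6$ [9]. If the first spin starts in a Bell state with a noninteracting qubit, the concurrence delivered to the last spin is $C=|b|$.

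For every chain, Jensen's inequality gives $|b|\le\sqrt F$, and so $1-|b|\ge(1-F)/2$. For the first two constructions of Section 5, add a uniform field that makes the mean of $w$ zero. Then $|b|\ge|f(t)|-\gamma tJ_1^2/2$. For the third construction, the same estimate applies to the three central levels, with an additional error $O(N^2/t^2)$. The optimal values in all three regimes are therefore

$$
1-\bar F^*=\Big[\frac{\pi^2\Lambda}3+o(1)\Big]\frac\gamma t,\qquad
1-C^*=\Big[\frac{\pi^2\Lambda}2+o(1)\Big]\frac\gamma t. \tag{26}
$$

Finally, we return to the question of Ref. [11], which concerns unitary dynamics. Suppose $2t/N\to\tau\in(1,\infty)$, and take any chains in $\mathcal H_N$ with $|f(t)|\to1$. Then

$$
\liminf_{N\to\infty}|J_1|\,t\ge\pi\sqrt{V(\tau)}, \tag{27}
$$

and equality is attained.

To see this, pass to a subsequence realizing the lower limit, which we may assume finite, and shift the energies so that $B_1=0$. The weights $\langle\psi_k|1\rangle^2$ have second moment $J_1^2$. Since $p\ge|f(t)|\to1$, the Cauchy–Schwarz inequality gives

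$$
\sum_k\big||c_k|-\langle\psi_k|1\rangle^2\big|\le\sqrt{2-2p}\to0.
$$

So the variable $Z$ of Section 3 is tight, and any limit $X$ has variance at most $\lim(J_1t/\pi)^2$. The condition $|f(t)|\to1$ again makes $\zeta_\infty e^{i\pi X}$ constant. By Eq. (4), a shift of $X$ is $\tau$-admissible, which proves Eq. (27). The rescaled chains of Eq. (21) give equality when $\delta\to0$ sufficiently slowly.

At $\tau=r/(r-2)$, the optimal value of $J_1t$ is $(\pi/2)\sqrt{r^2-1}$. The even-length constant $\pi\sqrt3/2$ of Ref. [11] is the limit of Eq. (27) as $\tau\to\infty$.

## 7 Summary

We have found the optimal fidelity of long XX chains with bounded couplings under intrinsic decoherence. Transfer fails if the time is shorter than $N/2$ by a fixed factor. At time $\tau N/2$ with $\tau>1$, the least infidelity is asymptotic to $\pi^2V(\tau)\gamma/t$, so a well designed channel improves with length and needs only linear time. The coefficient becomes $3\pi^2/4$ for $N\ll t\ll N^2$ and $\pi^2/2$ for subexponential $t\gg N^2$. The same quantities fix the optimal average fidelity and distributed entanglement, and $V$ also fixes the optimal timing sensitivity.

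These results are asymptotic in $N$. We have a closed form for $V$ only at $\tau=r/(r-2)$, and for $t\asymp N^2$ our arguments only place $\Lambda$ between $1/2$ and $3/4$. The optimal chains at finite $\tau$ need not transfer perfectly at $\gamma=0$, so the best trade-off among exactly perfect chains remains open.

## References

1. S. Bose, Phys. Rev. Lett. **91**, 207901 (2003)
2. M. Christandl, N. Datta, A. Ekert, A.J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004)
3. M.-H. Yung, Phys. Rev. A **74**, 030303(R) (2006)
4. A. Wójcik et al., Phys. Rev. A **72**, 034303 (2005)
5. T.J.G. Apollaro, L. Banchi, A. Cuccoli, R. Vaia, P. Verrucchi, Phys. Rev. A **85**, 052319 (2012)
6. L. Vinet, A. Zhedanov, arXiv:2412.02321
7. G. Lippner, Y. Shi, arXiv:2601.20237
8. G.J. Milburn, Phys. Rev. A **44**, 5401 (1991)
9. M.-L. Hu, H.-L. Lian, *State transfer in intrinsic decoherence spin channels*, arXiv:1110.1480
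10. R. Sufiani, A. Pedram, arXiv:1701.00647
11. A. Kay, S. Kim, C. Tamon, *Optimising perfect quantum state transfer for timing insensitivity*, arXiv:2507.18872
12. P. Karbach, J. Stolze, Phys. Rev. A **72**, 030301(R) (2005)
13. M. Bruderer, K. Franke, S. Ragg, W. Belzig, D. Obreschkow, Phys. Rev. A **85**, 022312 (2012)
14. J.M. Combes, L. Thomas, Commun. Math. Phys. **34**, 251 (1973)
15. C. de Boor, G.H. Golub, Linear Algebra Appl. **21**, 245 (1978)
16. V.X. Genest, S. Tsujimoto, L. Vinet, A. Zhedanov, J. Math. Anal. Appl. **450**, 915 (2017)
17. S.B. Stechkin, Acta Math. Acad. Sci. Hungar. **23**, 289 (1972)
18. H. Bohman, Ark. Mat. **4**, 99 (1960)
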